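\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{subthm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{subdefn}[subsubsection]{Definition}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bK}{\mathbf K}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\tC}{\widetilde{\mathcal C}}
\newcommand{\FF}{\mathbb F}
\newcommand{\EE}{\mathbb E}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Rigidity of cyclic TD pairs]
{Rigidity of cyclic tridiagonal pairs\\ with arbitrary multiplicities}
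\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A cyclic tridiagonal pair consists of two diagonalizable linear maps, acting irreducibly, each of which is block tridiagonal for a cyclic ordering of the eigenspaces of the other. We prove that such a pair satisfies the tridiagonal relations as soon as each map has at least $N_0$ eigenvalues, where $N_0$ is an absolute constant. Nothing is assumed about the field, the eigenvalues or the dimensions of the eigenspaces, and the two maps may have different numbers of eigenvalues. In characteristic zero, it follows that the pair is either an ordinary tridiagonal pair or, up to a shift, an irreducible representation of the $q$-Onsager algebra at a root of unity. In positive characteristic there are two further possible forms of the spectrum.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

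Throughout, $\K$ is a field and $V$ is a nonzero finite-dimensional $\K$-vector space. A \emph{tridiagonal pair} (TD pair) on $V$ is an irreducible pair of diagonalizable maps $A,A^*$, each of which is block tridiagonal for a linear ordering of the eigenspaces of the other \cite{ITT}. When the eigenspaces are lines, one obtains the Leonard pairs, which encode the $q$-Racah polynomials and their relatives \cite{Leo}.

The definition puts no constraint on the eigenvalues. Nevertheless, Ito, Tanabe and Terwilliger showed \cite[Theorem 10.1]{ITT} that every TD pair satisfies the \emph{tridiagonal relations}
\begin{align}
[A,\;A^2A^*-\beta AA^*A+A^*A^2-\gamma(AA^*+A^*A)-\rho A^*]&=0,\label{TD1}\\
[A^*,\;A^{*2}A-\beta A^*AA^*+AA^{*2}-\gamma^*(A^*A+AA^*)-\rho^* A]&=0\label{TD2}
\end{align}
for some scalars $\beta,\gamma,\gamma^*,\rho,\rho^*$. This theorem determines the form of the spectra, it connects TD pairs with the $q$-Onsager algebra \cite{Ter,Bas}, and it is the starting point of their classification \cite{INT}.

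When $q$ is a root of unity, the eigenvalues in a representation of the $q$-Onsager algebra can close up into a cycle. This led Baseilhac, Gainutdinov and Vu to the following notion \cite[Definition 1.1]{BGV}. They take $N=N^*$, and mention unequal values as a natural extension.

\begin{defn}\label{def}
Let $N,N^*\ge3$. A \emph{cyclic tridiagonal pair} on $V$, of cyclicities $N,N^*$, is a pair $A,A^*\in\mathrm{End}(V)$ with these properties.
\begin{itemize}
\item[(i)] Both maps are diagonalizable.
\item[(ii)] The eigenspaces of $A$ can be labelled $\{V_x\}_{x\in\Z_N}$ so that $A^*V_x\subseteq V_{x-1}+V_x+V_{x+1}$.
\item[(iii)] The eigenspaces of $A^*$ can be labelled $\{V^*_j\}_{j\in\Z_{N^*}}$ so that $AV^*_j\subseteq V^*_{j-1}+V^*_j+V^*_{j+1}$.
\item[(iv)] The only subspaces stable under both maps are $0$ and $V$.
\end{itemize}
\end{defn}

In \cite{BGV} the relations are derived for pairs whose spectra are \emph{assumed} to have the form $a+bq^{2x}+cq^{-2x}$. This leaves the basic question open: does Definition \ref{def} by itself force \eqref{TD1} and \eqref{TD2}? The earlier answers that we know concern one-dimensional eigenspaces and special patterns of zeros. Terwilliger and \v Zitnik classified circular bidiagonal pairs \cite{TZ}. Lee introduced circular Hessenberg pairs, in which only one of the two corner entries is nonzero, and conjectured that they satisfy the tridiagonal relations \cite{Lee}. Nomura and Terwilliger recently proved this conjecture \cite{NT1}; see also \cite{NT2}. Spin chains, however, produce pairs with degenerate spectra, as in \cite[Appendix A.2]{BGV}.

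Our first main result answers the question for all multiplicities, once the cyclicities are large.

\begin{thm}\label{main}
There is an absolute constant $N_0$ with the following property. Let $A,A^*$ be diagonalizable maps acting irreducibly on $V$, over any field, each with at least $N_0$ distinct eigenvalues. Then $A,A^*$ is a cyclic tridiagonal pair if and only if it satisfies \eqref{TD1} and \eqref{TD2} for some $\beta,\gamma,\gamma^*,\rho,\rho^*\in\K$.
\end{thm}

The second main result describes the spectra. Write $\theta_x$ and $\theta^*_j$ for the eigenvalues on $V_x$ and $V_j^*$.

\begin{thm}\label{spectra}
Let $A,A^*$ be a cyclic TD pair with $N,N^*\ge N_0$ which is not a TD pair. After possibly exchanging $A$ and $A^*$ and rotating the labels, we have $N^*\le N$, and one of the following holds for $0\le x<N$ and $0\le j<N^*$, with parameters in the algebraic closure of $\K$.
\begin{itemize}
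\item[(I)] $q^2$ is a primitive $N$th root of unity, and
\[\theta_x=a+bq^{2x}+cq^{-2x},\qquad \theta^*_j=a^*+b^*q^{2j}+c^*q^{-2j}.\]
\item[(II)] $\K$ has characteristic $N$, and $\theta_x=a+bx$, \ $\theta^*_j=a^*+b^*j+c^*j^2$.
\item[(III)] $\K$ has characteristic $N/2$, and $\theta_x=a+(-1)^x(b+cx)$, \ $\theta_j^*=a^*+(-1)^j(b^*+c^*j)$.
\end{itemize}
In case {\rm(I)}, $A-a$ and $A^*-a^*$ satisfy the defining relations of the $q$-Onsager algebra, namely \eqref{TD1} and \eqref{TD2} with
\[\beta=q^2+q^{-2},\quad \gamma=\gamma^*=0,\quad \rho=-bc(q^2-q^{-2})^2,\quad \rho^*=-b^*c^*(q^2-q^{-2})^2.\]
\end{thm}

In characteristic zero, the root of unity that motivated Definition \ref{def} is thus a consequence of it. Some lower bound on the cyclicities is needed, since Theorem \ref{main} fails for $N=N^*=4$. Our proof uses a compactness argument and gives no numerical value of $N_0$. In particular it does not recover the small cases of \cite{NT1}. We do not address the classification of the pairs up to isomorphism.

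The proof in \cite{ITT} uses the linear ordering twice. First, every antisymmetric function on the edges of a path has a primitive. Second, the ends of the path give the split decomposition, which shows that polynomials in $A$ move vectors as far as their degree allows. On a cycle the first fact fails only in codimension one, but the second has no direct substitute. Products of nonzero blocks may vanish, so that a priori all polynomials in $A$ could be narrow band matrices.

We proceed by a dichotomy. If some vector is concentrated on short arcs of both cycles, we run four local versions of the split decomposition at once. They confine the submodule that the vector generates, unless the relations hold. If no such vector exists, the functions of $A$ of bounded bandwidth form an algebra of linear growth. In the limit of large cyclicity this algebra defines an algebraic curve with a two-valued correspondence, and the relations follow from a comparison of growth rates on the two sides.

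The paper is arranged as follows. Section \ref{s:prelim} collects elementary facts. The two halves of the dichotomy occupy Sections \ref{s:loc} and \ref{s:noloc}. The main results are deduced in Section \ref{s:end}, and Appendix \ref{app} contains examples.

\smallskip
\noindent{\bf Conventions:} We put $\nu=\min(N,N^*)$. An \emph{arc} $[a,b]$ is the image in a cycle of an interval of integers. For subspaces $S,T$ of an algebra, $ST$ is the span of the products, and $S^m$ is defined likewise. The \emph{dual} of a statement is obtained by exchanging $A$ and $A^*$; dual objects carry a star.

\section{Conics, ranges and primitives}\label{s:prelim}

In this Section, $A,A^*$ is a cyclic TD pair with $\nu\ge20$. We express the relations in terms of the eigenvalues, and record what remains of the argument of \cite[Section 10]{ITT}.

\subsection{Definitions}
Let $E_x$ and $E^*_j$ be the projections onto $V_x$ and $V^*_j$. For sets of labels we write $V_\Sigma=\bigoplus_{x\in\Sigma}V_x$ and $V^*_J=\bigoplus_{j\in J}V^*_j$. The \emph{support} of $v\in V$ is $\supp v=\{x:E_xv\neq0\}$, and its \emph{dual support} is $\{j:E_j^*v\ne0\}$. The edge $\{x,x+1\}$ is \emph{dead} if $E_xA^*E_{x+1}=E_{x+1}A^*E_x=0$, and \emph{live} otherwise. By irreducibility, at most one edge is dead.

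The \emph{range} of $T\in\mathrm{End}(V)$ is the least $k\ge0$ such that $TV_j^*\subseteq V^*_{[j-k,j+k]}$ for all $j$. For a function $f:\Z_N\to\K$, put $f(A)=\sum_xf(x)E_x$. Let $M_k$ be the space of those $f$ for which $f(A)$ has range at most $k$. Then $1\in M_0$, $\theta\in M_1$ and $M_kM_l\subseteq M_{k+l}$. We often use that $f(A)$ acts on $V_\Sigma$ as a polynomial in $A$ of degree less than $|\Sigma|$.

For a polynomial $F=\sum F_{ab}X^aY^b$, set
\[F[A^*]=\sum F_{ab}A^aA^*A^b=\sum_{x,y}F(\theta_x,\theta_y)E_xA^*E_y .\]
Its range is at most the total degree of $F$. By a \emph{conic} we mean a polynomial
\[\Phi=X^2-\beta XY+Y^2-\gamma(X+Y)-\rho .\]
An edge $\{x,y\}$ \emph{lies on} $\Phi$ if $\Phi(\theta_x,\theta_y)=0$.

\begin{lem}\label{conic}
{\rm(i)} Relation \eqref{TD1} holds if and only if every live edge lies on $\Phi$.

{\rm(ii)} We have $\Phi(\theta_x,\theta_{x+1})=\Phi(\theta_x,\theta_{x-1})$ if and only if
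\begin{equation}\label{rec}
\theta_{x-1}+\theta_{x+1}=\beta\theta_x+\gamma .
\end{equation}

{\rm(iii)} Three consecutive edges lie on exactly one conic. Every symmetric polynomial of degree at most $2$ that vanishes on them is a multiple of this conic.
\end{lem}
\begin{proof}
The left side of \eqref{TD1} is $((X-Y)\Phi)[A^*]$, which gives (i). The difference of the two values in (ii) is $(\theta_{x+1}-\theta_{x-1})(\theta_{x-1}+\theta_{x+1}-\beta\theta_x-\gamma)$. In (iii), equation \eqref{rec} at the two inner vertices determines $\beta$ and $\gamma$, and then one edge determines $\rho$. Finally, let $\Psi$ be symmetric of degree at most $2$, without a term $Y^2$, and zero on the three edges. At each inner vertex $x$ the polynomial $\Psi(\theta_x,Y)$ has two roots, so it vanishes. Hence $\Psi=0$.
\end{proof}

\subsection{Primitives}
\begin{lem}\label{primitive}
Let $\omega(x,y)=\sum_i\bigl(f_i(x)g_i(y)-g_i(x)f_i(y)\bigr)$, where $f_i\in M_{a_i}$, $g_i\in M_{b_i}$ and $a_i+b_i\le k$. Suppose that the \emph{period} $\sum_x\omega(x+1,x)$ is zero. Then there is $h\in M_k$ with $h(x+1)-h(x)=\omega(x+1,x)$ for all $x$, and
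\[[h(A),A^*]=\sum_i\bigl(f_i(A)A^*g_i(A)-g_i(A)A^*f_i(A)\bigr).\]
\end{lem}
\begin{proof}
A function $h$ with these differences exists because the period is zero. The displayed identity is checked between $E_x$ and $E_y$. Its right side has range at most $k$. Since $E_i^*[h(A),A^*]E_j^*=(\theta_j^*-\theta_i^*)E_i^*h(A)E_j^*$, we get $h\in M_k$.
\end{proof}

\begin{lem}\label{top}
{\rm(i)} Let $8\le m<N^*/2$, and suppose that $A^m$ has range $m$. Then there are $\beta,\gamma^*$ such that $\theta^*_{j-1}+\theta^*_{j+1}=\beta\theta^*_j+\gamma^*$ for $m-3$ consecutive values of $j$.

{\rm(ii)} Suppose that \eqref{TD1} holds, that \eqref{TD2} holds with $\beta^*$ in place of $\beta$, and that $A^3$ has range $3$. Then $\beta=\beta^*$.
\end{lem}
\begin{proof}
Let $R=\sum_jE^*_{j+1}AE^*_j$. For $a+b=k<N^*/2$ we have
\begin{equation}\label{symbol}
E^*_{j+k}A^aA^*A^bE^*_j=\theta^*_{j+b}R^kE_j^* .
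\end{equation}

(i) After rotating and reflecting the labels, $R^mE_0^*\ne0$. Put $\omega_{ab}(x,y)=\theta_x^a\theta_y^b-\theta_x^b\theta_y^a$, with $k=a+b\le5$. Suppose that $\omega_{ab}$ has period zero, possibly after adding terms of the same kind and of lower degree. Let $h$ be the primitive. By \eqref{symbol},
\[E^*_{j+k}h(A)E^*_j=c_jR^kE_j^*,\qquad c_j=\frac{\theta^*_{j+b}-\theta^*_{j+a}}{\theta^*_j-\theta^*_{j+k}}.\]
Since $h(A)$ commutes with $A$, we have $(c_{j+1}-c_j)R^{k+1}E_j^*=0$. So $c_j$ is constant for $0\le j\le m-k$.

If $\omega_{21}$ has period zero, apply this to $\omega_{21}$. Otherwise apply it to $\omega_{41}$ and $\omega_{32}$, each corrected by a multiple of $\omega_{21}$, and divide the two constants. In both cases $(\theta^*_j-\theta^*_{j+3})/(\theta^*_{j+1}-\theta^*_{j+2})$ has a constant value $\beta+1$ for $1\le j\le m-4$. This says that $\theta^*_{j-1}-\beta\theta^*_j+\theta^*_{j+1}$ is constant for $2\le j\le m-2$.

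(ii) We may assume $R^3E_0^*\neq0$. Then \eqref{TD1} and \eqref{symbol} give $\theta^*_0-\theta^*_3=(\beta+1)(\theta^*_1-\theta^*_2)$. The three dual edges in $[0,3]$ are live, so the dual of Lemma \ref{conic} gives the same equation with $\beta^*$.
\end{proof}

\subsection{A consequence of irreducibility}
\begin{lem}\label{invariant}
Let $\Sigma\subsetneq\Z_N$ and $r\ge1$. Put $Z_J=V_\Sigma\cap V_J^*$. If $A^*Z_J\subseteq V_\Sigma$ for every arc $J$ with at most $2r+1$ elements, then all these $Z_J$ are zero.
\end{lem}
\begin{proof}
Each such $Z_J$ is stable under $A^*$, so $Z_J=\bigoplus_{j\in J}Z_{\{j\}}$. Also $AZ_{\{j\}}\subseteq Z_{[j-1,j+1]}$. Hence $\bigoplus_jZ_{\{j\}}$ is stable under $A$ and $A^*$. It lies in $V_\Sigma\ne V$, so it is zero.
\end{proof}

\section{Pairs with a localized vector}\label{s:loc}

In this Section we treat the first half of the dichotomy. All constants here are explicit.

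\subsection{Localized vectors}
\begin{subdefn}
Let $r\ge1$ be an integer. A nonzero vector is \emph{localized with radius $r$ at $(x,j)$} if it lies in $V_{[x-r,x+r]}\cap V^*_{[j-r,j+r]}$.
\end{subdefn}

Large multiplicities do produce such vectors. For instance, in a TD pair with eigenspaces of dimensions $\binom di$, a dimension count gives one with radius of order $\sqrt d$.

\begin{subthm}\label{locthm}
Suppose that a cyclic TD pair has a localized vector of radius $r$, and that $\nu\ge10^4r$. Then it satisfies \eqref{TD1} and \eqref{TD2}.
\end{subthm}

The main step is the following local statement.

\begin{prop}\label{local}
Suppose that $u$ is localized with radius $r$ at $(0,0)$, and that $\nu\ge10^3r$. Then the edges of the arc $[-8,8]\subset\Z_N$ lie on one conic, and $A^3$ has range $3$.
\end{prop}

For its proof we fix
\[\delta=8r+2,\qquad C=3\delta+10,\qquad d=2C-\delta,\qquad I=[-C,C].\]
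As $C\le40r$, the interval $[-7C-1,7C+1]$ embeds in both cycles, and we treat its labels as integers. Call a vector \emph{small} if it lies in $V_I\cap V_I^*$.

\subsection{Confinement}
The spaces $Q_c^{\epsilon\eta}$ below are local versions of those which define the split decomposition in \cite[Section 4]{ITT}. We use the four orientations together.

\begin{lem}\label{confine}
Under the hypotheses of Proposition \ref{local}, the following statement is false:
\begin{itemize}
\item[(H)] for all $[a,b]\subseteq I$, all small $v\in V^*_{[a,b]}$ and all $x$, we have $E_xv\in V^*_{[a-d,b+d]}$.
\end{itemize}
\end{lem}
\begin{proof}
For signs $\epsilon,\eta$ and $c\in\Z$, let $Q_c^{\epsilon\eta}$ be the space of small vectors such that $\epsilon x\le c$ on the support and $\eta j\le2r-c$ on the dual support. Call a space $W$ of small vectors \emph{balanced} if
\[W=\sum_c\,(W\cap Q^{\epsilon\eta}_c)\qquad\text{for each of the four choices of }\epsilon,\eta.\]
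The line $\K u$ is balanced, since $u\in Q_r^{\epsilon\eta}$.

Assume (H), and let $W$ be balanced. We claim that
\begin{equation}\label{inside}
W\subseteq V_{[-C+1,C-1]}\cap V^*_{[-C+1,C-1]}.
\end{equation}
Fix $\eta$. If $w\in W\cap Q_c^{-\eta}$, where the first sign is $\epsilon=-$, and if $E_xw\neq0$, then $-x\le c$. So $\eta j\le2r+x$ on the dual support of $w$. These vectors span $W$, and (H) gives
\[\eta j\le 2r+x+d\quad\text{on the dual support of every vector of }E_xW.\]
Now take $\epsilon=+$ and $w\in W\cap Q_c^{+\eta}$. Then $w=\sum_{x\le c}E_xw$. On its dual support we therefore have both $\eta j\le2r+c+d$ and $\eta j\le2r-c$. It follows that $|j|\le2r+d/2$ on the dual support of every vector of $W$. Consequently $W\cap Q_c^{\epsilon\eta}=0$ unless $c\le4r+d/2=C-1$. This proves \eqref{inside}.

By \eqref{inside}, the space $W'=W+AW+A^*W$ consists of small vectors. Let $0\ne w\in W\cap Q_c^{\epsilon\eta}$. Choose $x$ in its support with $\epsilon x$ maximal, and $j$ in its dual support with $\eta j$ maximal. Then
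\[(A-\theta_x)w\in Q_{c-1}^{\epsilon\eta},\qquad (A^*-\theta_j^*)w\in Q^{\epsilon\eta}_{c+1}.\]
So $W'$ is balanced. By induction, the submodule generated by $u$ lies in $V_I\neq V$, which is impossible.
\end{proof}

\subsection{Local primitives}
Let $F$ be the product of $X-Y$ and a symmetric polynomial. Choose a function $h_F$ such that $h_F(x)-h_F(y)=F(\theta_x,\theta_y)$ for adjacent $x,y\in[-7C-1,7C+1]$. No period condition arises on this arc. Give $h_F$ the weight $\deg F$, and give $\theta$ the weight $1$. Let $\cH_k$ be the span of the products of these functions of total weight at most $k$, including the empty product.

\begin{lem}\label{localrange}
Let $f\in\cH_k$ and $[a,b]\subseteq I$. If $v\in V^*_{[a,b]}$ is small, then $f(A)v\in V^*_{[a-k,b+k]}$.
\end{lem}
\begin{proof}
We apply the factors of a product one at a time. Each intermediate vector $v'$ is obtained from $v$ by a polynomial in $A$ of degree at most $2C$, so $v'\in V_I\cap V^*_{[-3C,3C]}$. In turn, $w=E_j^*v'$ is obtained from $v'$ by a polynomial in $A^*$ of degree at most $6C$, so $w\in V_{[-7C,7C]}$. Therefore
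\[(\theta_j^*-A^*)h_F(A)w=[h_F(A),A^*]w=F[A^*]w .\]
Hence the dual support of $h_F(A)w$ is within distance $\deg F$ of $j$. So each factor enlarges the dual support by at most its weight.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
If $A^3$ had range at most $2$, polynomials in $A$ of degree at most $2C$ would have range at most $2C-\lfloor2C/3\rfloor\le d$, and (H) would hold. So $A^3$ has range $3$.

By Lemmas \ref{confine} and \ref{localrange}, not every function on $I$ is the restriction of an element of $\cH_d$. So there is a nonzero $\mu:I\to\K$ with $\sum_x\mu(x)f(x)=0$ for all $f\in\cH_d$.

Let $P=\prod_{x\in I}(X-\theta_x)$. By Lagrange interpolation, the functions on $I$ that annihilate all polynomials in $\theta$ of degree at most $2C-e$ are the functions $g(\theta_x)/P'(\theta_x)$ with $\deg g<e$. Put $B=h_F\in\cH_3$ for $F=(X-Y)(X+Y)^2$. For $0\le i\le\delta$, the function $B^i\mu$ annihilates the polynomials of degree at most $d-3i$. Thus
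\[B(x)^i\mu(x)=g_i(\theta_x)/P'(\theta_x),\qquad \deg g_i<\delta+3i,\qquad g_0\neq0.\]
For $i<\delta$, the polynomial $g_0g_{i+1}-g_1g_i$ has $2C+1$ roots and degree less than $5\delta$, so it is zero. Hence $g_\delta=g_0(g_1/g_0)^\delta$. Since $\deg g_0<\delta$, the fraction $b=g_1/g_0$ is a polynomial. Since $\deg g_\delta<4\delta$, its degree is at most $3$.

We have shown that $B=b(\theta)$ on $I\setminus Z$, where $Z=\{x\in I:g_0(\theta_x)=0\}$ has fewer than $\delta$ elements. So the symmetric polynomial
\[\Psi=(X+Y)^2-\frac{b(X)-b(Y)}{X-Y}\]
vanishes on all edges of $I$ that avoid $Z$. It has degree at most $2$. It is nonzero because its coefficients of $X^2$ and $XY$ differ by $1$.

Suppose that $\Psi$ does not vanish on some edge $\{y,y+1\}\subset[-8,8]$. This edge meets $Z$, so $Z'=(Z\cup\{y-1,y+2\})\setminus\{y,y+1\}$ has at most $\delta$ elements. The polynomial
\[F'=(X-Y)\,\Psi\prod_{z\in Z'}(X-\theta_z)(Y-\theta_z)\]
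is nonzero on $\{y,y+1\}$ and zero on all other edges of $I$. Thus $h_{F'}$ is a step function on $I$, and the indicator $\chi$ of $\{x\in I:x>y\}$ is the restriction of an element of $\cH_{2\delta+3}$. It follows that $\chi\mu$ and $(1-\chi)\mu$ annihilate the polynomials of degree at most $d-2\delta-3=C+7$. Each of them is supported on at most $C+8$ points, so both vanish. This contradicts $\mu\ne0$.

Hence $\Psi$ vanishes on all edges of $[-8,8]$. It is a multiple of a conic by Lemma \ref{conic}(iii).
\end{proof}

\subsection{From an arc to the whole cycle}
\begin{proof}[Proof of Theorem \ref{locthm}]
Let $u$ be localized at $(0,0)$, and let $\Phi$ be the conic of Proposition \ref{local}. Choose a maximal interval $[a,b]\supseteq[-8,8]$, with at most $N$ elements, such that $\{x,x+1\}$ lies on $\Phi$ for $a\le x<b$. If all $N$ edges lie on $\Phi$, then \eqref{TD1} holds. Otherwise neither $\{a-1,a\}$ nor $\{b,b+1\}$ lies on $\Phi$.

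Let $w\in V_{[a,b]}\cap V_J^*$, where $J$ is an arc with at most $2r+1$ elements. The operator
\[\bigl((X-Y)(Y-\theta_a)\Phi\bigr)[A^*]\]
has range at most $4$. It sends $w$ to $E_{b+1}A^*E_bw$ times a nonzero scalar. If this vector were nonzero, it would be localized with radius $r+4$ at some $(b+1,j)$. By Proposition \ref{local}, the edges of $[b-7,b+9]$ would then lie on one conic, which would be $\Phi$ by Lemma \ref{conic}(iii). This is false for $\{b,b+1\}$. Hence
\[E_{b+1}A^*E_bw=0,\qquad\text{and likewise}\qquad E_{a-1}A^*E_aw=0 .\]
If $[a,b]\ne\Z_N$, Lemma \ref{invariant} now gives $u=0$. So $[a,b]=\Z_N$. Taking for $w$ the eigenvectors of $A^*$, we see that the one remaining edge is dead. Thus \eqref{TD1} holds.

Dually, \eqref{TD2} holds with some $\beta^*$. Finally $\beta=\beta^*$ by Proposition \ref{local} and Lemma \ref{top}(ii).
\end{proof}

\section{Pairs without localized vectors}\label{s:noloc}

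In this Section we treat the second half of the dichotomy. Put $\varepsilon=10^{-4}$.

\subsection{Linear growth}
\begin{subthm}\label{nolocthm}
There is an absolute constant $N_0$ such that every cyclic TD pair with $\nu\ge N_0$, and with no localized vector of radius at most $\varepsilon\nu$, satisfies \eqref{TD1} and \eqref{TD2}.
\end{subthm}

We extend scalars so that $\K$ is algebraically closed. This creates no localized vector. It does not affect the existence of the relations, which are linear in their parameters. Irreducibility may be lost, but we use it only through Lemma \ref{invariant}, whose hypothesis and conclusion are unchanged by extension of scalars.

\begin{lem}\label{spread}
Suppose that there is no localized vector of radius at most $\varepsilon\nu$.
\begin{itemize}
\item[(i)] If $0\ne w\in V^*_{[j-k,j+k]}$, then $|\supp w|+k>\varepsilon\nu$.
\item[(ii)] If $w_1+w_2\in V_J^*$, and the supports of $w_1,w_2$ are at distance greater than $2|J|$, then $w_1\in V_J^*$.
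\item[(iii)] For $1\le k\le\varepsilon\nu/2$, the restriction of $M_k$ to any arc $[x_0-\nu,x_0+\nu]$ has dimension at most $24k/\varepsilon$.
\end{itemize}
\end{lem}
\begin{proof}
(i) For $x\in\supp w$, the vector $E_xw$ is localized with radius $|\supp w|+k$.

(ii) The images of $w_1$ and $w_2$ under $\prod_{j\in J}(A^*-\theta_j^*)$ have sum zero and disjoint supports. So both are zero.

(iii) Let $\Sigma$ be the union of the supports of the vectors in $E_j^*V_x$, for all $j$ and all $x$ in the arc. It contains the arc. Also $|\Sigma|\le4\nu$, because either $N=\nu$, or each $E_j^*$ is a polynomial in $A^*$ of degree less than $\nu$. Suppose that $l\le\varepsilon\nu/2$ and that $f\in M_l$ is not zero on $\Sigma$. Then $f(A)w\ne0$ for one of these vectors $w$. By (i), $f$ is nonzero at more than $\varepsilon\nu/2$ points of $\Sigma$. A subalgebra of $\K^\Sigma$ has a basis of indicators of disjoint sets. Hence any subalgebra contained in $M_l|_\Sigma$ has dimension at most $8/\varepsilon$.

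We now use a weak form of the linear Kneser theorem \cite{HLX,MZ}: \emph{if $S,T\subseteq\K^\Sigma$ are subspaces containing $1$, there is a subalgebra $H\subseteq ST$ with $\dim ST\ge\dim S+\dim T-\dim H$.} We recall the proof. Consider the pairs $S',T'$ containing $1$, with $S'T'\subseteq ST$ and $\dim S'+\dim T'=\dim S+\dim T$. Choose one with $\dim S'$ minimal. For invertible $e\in T'$, the pair $S'\cap e^{-1}T'$, $T'+eS'$ is again of this kind, so $eS'\subseteq T'$. The invertible elements span $T'$, so $S'T'\subseteq T'$. The algebra $H$ generated by $S'$ therefore lies in $T'\subseteq ST$, and it has the required property.

Take $m=\lfloor\varepsilon\nu/2k\rfloor\ge\varepsilon\nu/4k$. Repeated use of the inequality gives
\[4\nu\ge\dim (M_k|_\Sigma)^m\ge m\,(\dim M_k|_\Sigma-8/\varepsilon),\]
and (iii) follows.
\end{proof}

\subsection{Passage to the limit}
Suppose that Theorem \ref{nolocthm} is false. Take a sequence of counterexamples with $\nu\to\infty$, and form its ultraproduct along a nonprincipal ultrafilter. We obtain an algebraically closed field $\bK$ and a vector space, again written $V$, with operators $A,A^*,E_x,E_j^*$. The label $x$ runs over the ultraproduct $\bZ$ of the cycles $\Z_N$. The group $\Z$ acts freely on $\bZ$, and $\theta:\bZ\to\bK$ is injective. A \emph{line} is a set $x+\Z$, and a \emph{ray} is a set $\{x,x+1,\dots\}$ or $\{x,x-1,\dots\}$. As usual, an object is \emph{internal} if it is represented by a sequence of objects in the factors.

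By \L o\'s's theorem, it suffices for a contradiction to prove \eqref{TD1} and \eqref{TD2} in the limit. The same theorem lets us apply Lemmas \ref{primitive}, \ref{invariant} and \ref{spread} to internal objects. From now on ``finite'' has its ordinary meaning, and ``almost all'' means all but finitely many. Lemma \ref{spread}(i) gives:
\begin{itemize}
\item[$(\star)$] \emph{A vector with finite support which lies in $V_J^*$, for a finite arc $J$, is zero. Hence an internal operator of finite range with image in $V_\Sigma$, for a finite set $\Sigma$, is zero.}
\end{itemize}

For each ordinary integer $k\ge0$, let $\cM_k$ be the ultraproduct of the spaces $M_k$. Then $\cM=\bigcup_k\cM_k$ is a filtered algebra of functions on $\bZ$.

Let $\Lambda$ be either $\bZ$ or a finite union of lines. A \emph{germ} is a function modulo functions of finite support. Let $\cM_k(\Lambda)$ be the space of germs on $\Lambda$ of elements of $\cM_k$. On the set of directed edges $(x,y)$, with $x\in\Lambda$ and $y=x\pm1$, let $\cE_k$ be the span of the germs
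\[f(x)g(y),\qquad f\in\cM_a,\quad g\in\cM_b,\quad a+b\le k .\]
We regard $\cM_k(\Lambda)$ as a subspace of $\cE_k$ through the first variable. Since $\theta$ is injective, nonzero polynomials in $\theta$ are invertible germs. We put
\[\FF=\bK(\theta)\cdot\bigcup_k\cM_k(\Lambda),\qquad \EE=\bK(\theta)\cdot\bigcup_k\cE_k .\]
Two involutions act on germs of functions of a directed edge:
\[(\iota F)(x,y)=F(y,x),\qquad(\jmath F)(x,x\pm1)=F(x,x\mp1).\]
They generate a dihedral group $G$. The element $\tau=\iota\jmath$ is the shift $(\tau F)(x,x\pm1)=F(x\pm1,x\pm2)$.

\subsection{The curve and its correspondence}
We recall some facts about curves. A finite-dimensional reduced commutative $\bK(\theta)$-algebra is the algebra of rational functions on a smooth projective curve, possibly disconnected. For an effective divisor $P$, let $L(P)$ be the space of functions whose poles are bounded by $P$. We allow real coefficients and countable support, provided that the total degree is finite. Then $L(P)$ has dimension at most $\deg P$ plus the number of components.

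For a finite-dimensional subspace $W$ containing $1$ and $\theta$, let $P(W)$ be the least divisor with $W\subseteq L(P(W))$. It is ample, and $W$ has no base points. So $\bigoplus_mL(mP(W))$ is a finitely generated module over $\bigoplus_mW^m$. Call $W$ \emph{generating} if it generates the whole algebra over $\bK(\theta)$. In that case, clearing the denominators of the module generators gives a nonzero $c\in\bK[\theta]$ and an integer $m_0$ such that
\begin{equation}\label{RR}
c\,L(mP(W))\subseteq W^{m+m_0}\quad(m\ge0),\qquad\text{and hence}\qquad\dim W^m=m\deg P(W)+O(1).
\end{equation}

The next proposition says that adjacency is a two-valued correspondence on a curve, and that it preserves a divisor. The description of such a correspondence by two involutions is familiar from QRT maps \cite{Dui}. For its role in the determination of Askey--Wilson grids, compare \cite{VZ}.

\begin{prop}\label{curve}
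Suppose that $\dim\cM_k(\Lambda)=O(k)$. Then $\FF\subset\EE$ are the algebras of rational functions on smooth projective curves $\cC$ and $\tC$. Let $\pi:\tC\to\cC$ be the projection, and put
\[D=\sup_{k\ge1}\frac1kP(\cM_k(\Lambda)),\qquad g=\deg D .\]
Then $g<\infty$, and $\pi$ has degree $2$ over each component of $\cC$. The group $G$ preserves $\EE$ and the divisor $\pi^*D$. The fixed algebra of $\jmath$ is $\FF$.
\end{prop}
\begin{proof}
Let $\Omega_k=(1-\iota)\cE_k$. By Lemma \ref{primitive}, a subspace of $\Omega_k$ of codimension at most one consists of germs $h(x)-h(y)$ with $h\in\cM_k(\Lambda)$. Constants give zero, so $\dim\Omega_k\le\dim\cM_k(\Lambda)$. Multiplication by $\theta_x-\theta_y$ embeds the kernel of $1-\iota$ on $\cE_k$ into $\Omega_{k+1}$. Therefore
\begin{equation}\label{twice}
\dim\cE_k\le2\dim\cM_{k+1}(\Lambda).
\end{equation}
So $\cE_k$ also grows linearly. It follows that $\EE$ and $\FF$ are finite-dimensional over $\bK(\theta)$. Being algebras of germs, they are reduced. Moreover $\EE$ is the total ring of fractions of $\bigcup_k\cE_k$, so it is preserved by $\iota$.

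Write $P_k=P(\cM_k(\Lambda))$. Then $P_{k+l}\ge P_k+P_l$, so $P_k/k$ increases to $D$ as $k$ runs over the factorials. For large $k$ the space $\cM_k(\Lambda)$ is generating, and \eqref{RR} shows that $\deg P_k=O(k)$. Thus $g<\infty$, and $\dim\cM_k(\Lambda)\le gk+O(1)$.

Next apply \eqref{RR} on $\tC$ to $W=\cM_k(\Lambda)+\iota\cM_k(\Lambda)$, for large $k$. Since $W^m\subseteq\cE_{km}$, inequality \eqref{twice} gives $\deg P(W)\le2gk$. Here $P(W)=\max(\pi^*P_k,\iota\pi^*P_k)$. In the limit,
\[\deg\max(\pi^*D,\iota\pi^*D)\le2g .\]
On the other hand, $1$ and $\theta_y$ are linearly independent over $\FF$, because $\theta_{x+1}\ne\theta_{x-1}$. So $\pi$ has degree at least $2$ over each component, and $\deg\pi^*D\ge2g$. The divisor $D$ has positive degree on each component, since $\theta$ has a pole there. We conclude that all these degrees of $\pi$ equal $2$, and that $\iota\pi^*D=\pi^*D$.

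Thus $\EE=\FF\oplus\FF\theta_y$, and $\theta_y^2=\sigma\theta_y-\sigma'$ for some $\sigma,\sigma'\in\FF$. Both $\theta_{x+1}$ and $\theta_{x-1}$ satisfy this equation, so
\begin{equation}\label{sigma}
\sigma(x)=\theta_{x-1}+\theta_{x+1}\quad\text{for almost all }x.
\end{equation}
Hence $\jmath\theta_y=\sigma-\theta_y$ lies in $\EE$. So $\jmath$ preserves $\EE$, and its fixed algebra is $\FF$. In particular it preserves $\pi^*D$.
\end{proof}

By Lemma \ref{spread}(iii), the proposition applies to every finite union of lines. We use this to pass to the whole cycle.

\begin{lem}\label{ray}
A nonzero element of $\cM$ does not vanish identically on any ray.
\end{lem}
\begin{proof}
Suppose that $0\ne f\in\cM$ vanishes on a ray. Let $[a,b]$ be the maximal internal arc of zeros of $f$ that contains this ray. It is infinite, and $f(a-1)$ and $f(b+1)$ are nonzero.

We first show that $f$ is nonzero at infinitely many of the points $b+1,b+2,\dots$. Choose an eigenvector $v$ of $A^*$ with $E_{b+1}v\neq0$. If the assertion were false, the part of $f(A)v$ supported on the line of $b$ would be nonzero with finite support. By Lemma \ref{spread}(ii) its dual support would lie in a finite arc, contrary to $(\star)$. The same holds for $a-1,a-2,\dots$. In particular, these two outer rays avoid $[a,b]$.

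Let $\Lambda$ be the union of the lines of $a$ and $b$. Since $\FF$ is a product of fields, it contains the germ $e$ of the indicator of $\{f\neq0\}$. This idempotent has finitely many $G$-translates in $\EE$, each of the form $(x,x\pm1)\mapsto e(x\pm s)$ with $s\in\Z$. Their supremum $e'$ is $G$-invariant. So $e'\in\FF$, and $e'(x)=e'(x+1)$ for almost all $x$. It follows that $e'$ is eventually $1$ on the two outer rays, and eventually $0$ on the two inner rays.

Multiply $1-e'$ by a suitable nonzero polynomial in $\theta$, and lift the result to $\cM$. We obtain $f'\in\cM$ which vanishes on both outer rays and is nonzero at some $x\in[a,b]$. Choose an eigenvector $v'$ of $A^*$ with $E_xv'\ne0$. By Lemma \ref{spread}(ii), the part of $f'(A)v'$ supported on $[a,b]$ is a nonzero element of $V_{[a,b]}\cap V_J^*$, for a finite arc $J$.

Now let $J$ be any finite arc and $w\in V_{[a,b]}\cap V^*_J$. The vector $f(A)A^*w$ is supported on $\{a-1,b+1\}$, so it vanishes by $(\star)$. Hence $A^*w\in V_{[a,b]}$. Lemma \ref{invariant} then gives $V_{[a,b]}\cap V_J^*=0$, a contradiction.
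\end{proof}

Thus $\cM$ embeds in the germs on any line, and $\dim\cM_k=O(k)$. \emph{From now on we take $\Lambda=\bZ$}, and regard $\cM$ as a subalgebra of $\FF$.

\begin{lem}\label{transitive}
The group $G$ is transitive on the components of $\tC$. An element of $\EE$ fixed by a nonzero power of $\tau$ is constant on each component. The $G$-invariant elements of $\EE$ are the scalars.
\end{lem}
\begin{proof}
A $G$-invariant idempotent lies in $\FF$ and is constant on some ray. After clearing denominators, Lemma \ref{ray} shows that it is $0$ or $1$. This proves transitivity. An automorphism of a connected curve which fixes a nonconstant function has finite order. But $\tau^p\theta-\theta$ is nowhere zero for $p\neq0$. This gives the second assertion, and the third follows.
\end{proof}

\subsection{Interpolation}
The number $g$ measures how many consecutive values can be prescribed per unit of range.

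\begin{lem}\label{interp}
Let $\alpha>1/g$. For all large $k$ the following holds. If $J\subset\bZ$ is an arc with $k$ elements and $x_0\in\bZ$, then every function on $J\cup\{x_0\}$ extends to an element of $\cM_{\lfloor\alpha k\rfloor}$.
\end{lem}
\begin{proof}
Up to finitely many exceptions, the primitive idempotents assign to each vertex a component $\cC_i$ of $\cC$, and to each directed edge a component of $\tC$. The set of the $2k$ directed edges starting in $J$ is stable under $\jmath$, and is stable under $\iota$ up to two elements. By transitivity, the components of $\tC$ receive equal shares of these edges, up to a bounded error. They also carry equal shares of the degree of $\pi^*D$. Hence $\cC_i$ receives $kg_i/g+O(1)$ vertices of $J$, where $g_i$ is the degree of $D$ on $\cC_i$. The error is independent of $J$.

Choose $l$ so that $W=\cM_l$ is generating, and so that $P=P(W)$ has degree greater than $lg_i/(\alpha g)$ on each $\cC_i$. Let $c$ and $m_0$ be as in \eqref{RR}. Then $\bK[W][1/c]$ is the coordinate ring of the complement in $\cC$ of the support of $P$ and the zeros of $c$. Evaluation at a vertex $x$ with $c(x)\ne0$ therefore defines a point of this open set. Different vertices give different points, since $\theta$ is injective.

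Put $m=\lfloor\alpha k/l\rfloor-m_0$. On each component, the degree of $mP$ exceeds the number of points coming from $J\cup\{x_0\}$ by an amount that tends to infinity with $k$. By Riemann--Roch, for large $k$ the space $cL(mP)\subseteq\cM_{\lfloor\alpha k\rfloor}$ takes arbitrary values at these vertices. It vanishes at the finitely many vertices where $c=0$, provided we replace $c$ by $c^2$ and increase $m_0$ at the outset. The values at those vertices are prescribed first, by a polynomial in $\theta$ of bounded degree.
\end{proof}

\subsection{Slopes and a hidden grid}
The least $k$ with $\bK[\theta]_{\le n}\subseteq\cM_k$ is subadditive in $n$. Let $\kappa\le1$ be the limit of $k/n$, which is also its infimum. Comparing poles of $\theta^n$ gives $\theta\in L(\kappa D)$.

\begin{lem}\label{degreeone}
We have $\kappa g\ge1$. If $\kappa g<2$, then the element $\sigma$ of \eqref{sigma} lies in $\bK+\bK\theta$. If $\sigma\in\bK+\bK\theta$, then \eqref{TD1} holds.
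\end{lem}
\begin{proof}
The function $\theta$ has a pole on each component, so $\kappa g\ge1$. Suppose $\kappa g<2$. Then the integral part of $\kappa D$ has degree one, $\cC$ is connected, and $L(\kappa D)=\bK+\bK\theta$. As $\pi^*D$ is $G$-invariant, $\sigma=\tau\theta+\tau^{-1}\theta$ lies in $L(\kappa D)$.

Now let $\sigma=\beta\theta+\gamma$. By Lemma \ref{conic}(ii), the germ $\theta_x^2-\beta\theta_x\theta_y+\theta_y^2-\gamma(\theta_x+\theta_y)$ is $G$-invariant, so it is a scalar $\rho$. Almost all edges lie on the resulting conic $\Phi$. Thus $((X-Y)\Phi)[A^*]=0$ by $(\star)$.
\end{proof}

We do not yet know that $\theta$ satisfies a recurrence \eqref{rec}. The curve does, however, carry a function that satisfies one, and whose poles obey the same bound.

\begin{lem}\label{grid}
There is $t\in L(\kappa D)$, nonconstant on every component, with the following property. For each $s\ge1$, the sum $\tau^st+\tau^{-s}t$ is a polynomial in $t$ of degree at most one, and the product $(\tau^st)(\tau^{-s}t)$ is a monic quadratic polynomial in $t$.
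\end{lem}
\begin{proof}
The space $\cL=L(\kappa\pi^*D)\subset\EE$ is finite-dimensional and contains $\theta$. It is stable under $G$ and under multiplication by idempotents. Its $\jmath$-invariant part is $L(\kappa D)$. We use Lemma \ref{transitive} throughout.

Suppose first that $\tau z=\lambda z$ for some $0\ne z\in\cL$, where $\lambda$ is not a root of unity. Put $z'=\jmath z$ and $t=z+z'$. Then $\tau z'=\lambda^{-1}z'$, and $zz'$ is $G$-invariant, hence a scalar. The sum and product are
\[(\lambda^s+\lambda^{-s})t\qquad\text{and}\qquad t^2+(\lambda^s-\lambda^{-s})^2zz' .\]
Choose $p\ge1$ such that $\tau^p$ preserves every component. The functions $z,z',1$ belong to different eigenvalues of $\tau^p$. So if $t$ is constant on a component, then $z=z'=0$ there. The set of components where $z=z'=0$ is $G$-stable, hence empty.

Suppose now that all eigenvalues of $\tau$ on $\cL$ are roots of unity. Choose $p\ge1$ such that $\tau^p$ preserves every component and is unipotent on $\cL$. Since $\tau$ has infinite order on $\cL$, the field $\bK$ has characteristic zero. On each component, $\tau^p-1$ is nonzero and nilpotent on $\cL$, and its kernel consists of the constants. So there is $\xi_0\in\cL$ with $(\tau^p-1)\xi_0=1$. Then $\xi=\sum_{0\le i<p}\tau^i\xi_0$ satisfies $\tau\xi=\xi+1$. The element $\xi+\jmath\xi$ is $G$-invariant. After subtracting a scalar from $\xi$, we have $\jmath\xi=-\xi$. The function $\xi$ is nonconstant on every component, and its polar divisor is $G$-invariant. By induction on the order of nilpotency, $\theta$ is a polynomial in $\xi$ on each component.

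If $\jmath$ preserves some component, then $\theta$ is a nonconstant polynomial in $\xi^2$ there. The poles of $\xi^2$ are then bounded by $\kappa\pi^*D$ on that component, hence on all of them. Take $t=\xi^2$. The sum and product are $2t+2s^2$ and $(t-s^2)^2$.

If $\jmath$ preserves no component, join two components when $\iota$ or $\jmath$ exchanges them. The resulting graph is an even cycle with no $\iota$-fixed vertex, or a path whose ends are fixed by $\iota$. So there is a locally constant function $e$, with values $\pm1$, such that $\jmath e=-e$, and such that $\iota e=-e$ for the cycle and $\iota e=e$ for the path. In both cases $\tau e=\pm e$. Take $t=e\xi$. The sum and product are $2(\pm1)^st$ and $t^2-s^2$.
\end{proof}

Fix such a $t$. For $m\ge1$, multiply $Y-X$ by the $m$ quadratics in $Y$ whose roots, at $X=t$, are $\tau^{\pm s}t$ for $1\le s\le m$. We obtain a polynomial $\Pi_m(X,Y)$ of total degree $2m+1$, with nonzero coefficients of $X^{2m+1}$ and $Y^{2m+1}$, such that
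\begin{equation}\label{band}
\Pi_m(t(x),t(y))=0\qquad\text{for almost all $x$ and all }y\in[x-m,x+m].
\end{equation}
These are the polynomials behind the higher-order tridiagonal relations of \cite{BV}, with $t$ in place of $\theta$.

\begin{lem}\label{slope}
There is a nonzero polynomial $c$ such that $c(t)\bK[t]\subseteq\cM$. If $r(n)$ is the least $k$ with $c(t)\bK[t]_{\le n}\subseteq\cM_k$, then $0<\limsup r(n)/n\le\kappa$.
\end{lem}
\begin{proof}
Let $\kappa'>\kappa$. The function $t$ has finitely many poles. So there is a generating $\cM_l$ with $t\in L(\kappa'P(\cM_l)/l)$. By \eqref{RR}, there is a nonzero $c_0\in\bK[\theta]$ with $c_0\bK[t]_{\le n}\subseteq\cM_{\kappa'n+O(1)}$. As $c_0$ is a unit of the finite-dimensional $\bK(t)$-algebra $\FF$, there is a polynomial relation $c'(t)=\sum_{i\ge1}a_i(t)c_0^i$ with $c'\neq0$. Hence
\[c'(t)\bK[t]_{\le n}\subseteq\cM_{\kappa'n+O(1)}.\]
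Let $c$ be the polynomial $c'$ obtained for one fixed value of $\kappa'$. For any other value, division with remainder gives
\[c(t)\bK[t]_{\le n}\subseteq c'(t)\bK[t]_{\le n+\deg c}+c(t)\bK[t]_{<\deg c'} .\]
Thus $r(n)\le\kappa'n+O(1)$. The lower bound follows from $n+1\le\dim\cM_{r(n)}$ and linear growth.
\end{proof}

\subsection{Comparison of the two sides}
Everything above has a dual, so we also have $\cM^*$, $g^*$ and $\kappa^*$. The next inequality connects the two sides. The idea is to insert, between two functions of $A$, a function of $A^*$ which removes the farthest part of the intermediate vector. If $g^*$ were large, this would lower the slope of $t$.

\begin{prop}\label{compare}
We have $g^*\le2\kappa$.
\end{prop}
\begin{proof}
Keep $c$ and $r(n)$ from Lemma \ref{slope}, and put $s=\limsup r(n)/n$. Fix $\alpha>1/g^*$. Fix $\eta$ with $0<\eta<s$ and $4\alpha\eta(1+\deg c)<1$. Let $s'>s$. For large $n$, put
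\[R=\lfloor s'n\rfloor,\qquad k=\lfloor\eta n\rfloor,\qquad m=\lfloor\alpha k\rfloor,\qquad \ell=2m+1 .\]
Then $r(n)\le R$, $k\le R$ and $\ell(1+\deg c)\le n$. We shall prove
\begin{equation}\label{gain}
r(2n-\ell)\le2R-k .
\end{equation}

\emph{Step 1: a polynomial identity.} Modulo the leading form of $\Pi_m$, the forms of degree $e$ are spanned by any $\ell$ consecutive monomials $X^iY^{e-i}$. This is because both extreme coefficients of that form are nonzero. If $n<e\le2n-\ell$, there are at least $\ell$ consecutive monomials with $i\le n$ and $e-i\le n$. By descending induction on $e$, every polynomial of total degree at most $2n-\ell$ is congruent modulo $\Pi_m$ to one of degree at most $n$ in each variable.

Let $H(X)=\prod_\zeta\Pi_m(X,\zeta)$, where $\zeta$ runs over the roots of $c$ with multiplicity. Its degree is $\ell\deg c$. Each factor is congruent to $\Pi_m(X,\zeta)-\Pi_m(X,Y)$, which is divisible by $Y-\zeta$. So $H(X)\equiv c(Y)w(X,Y)$ with $\deg w\le\deg H$. Let $h$ be a multiple of $H$ of degree at most $2n-\ell$. Reducing $w\cdot(h/H)$ as above, we obtain
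\begin{equation}\label{identity}
c(X)h(X)\equiv\sum_if_i(X)g_i(Y)\pmod{\Pi_m},\qquad f_i,g_i\in c\cdot\bK[X]_{\le n}.
\end{equation}

\emph{Step 2: an operator identity.} For a multiple $f$ of $c$, write $\widehat f$ for the operator attached to $f(t)\in\cM$. Let $v\in V_j^*$. By the dual of Lemma \ref{interp}, there is $p\in\cM^*_m$ with $p(j)=1$ which vanishes on $[j+R-k+1,j+R]$. The condition $p\in\cM_m^*$ says that $E_xp(A^*)E_y=0$ unless $y\in[x-m,x+m]$. By \eqref{band} and \eqref{identity}, the operator
\[\widehat{ch}\;p(A^*)-\sum_i\widehat{f_i}\;p(A^*)\,\widehat{g_i}\]
has image in $V_\Sigma$ for a finite set $\Sigma$. Its range is finite, so it is zero by $(\star)$.

Apply this to $v$. We have $\widehat{g_i}v\in V^*_{[j-R,j+R]}$, so $p(A^*)\widehat{g_i}v\in V^*_{[j-R,j+R-k]}$. As $p(A^*)v=v$, we get
\[\widehat{ch}\,v\in V^*_{[j-2R,\;j+2R-k]} .\]
The mirror choice of $p$ improves the lower end in the same way. Since $j$ and $v$ are arbitrary, $\widehat{ch}$ has range at most $2R-k$.

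An arbitrary polynomial of degree at most $2n-\ell$ is the sum of such an $h$ and a remainder of degree less than $\deg H\le n$. After multiplication by $c$, the remainder has range at most $R\le2R-k$. This proves \eqref{gain}.

\emph{Step 3: the limit.} We have $2n-\ell=(2-2\alpha\eta)n+O(1)$, and $r$ is nondecreasing. So \eqref{gain} gives $(2-2\alpha\eta)s\le2s'-\eta$. Letting $s'\to s$, we find $2\alpha s\ge1$. Letting $\alpha\to1/g^*$, we find $g^*\le2s\le2\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nolocthm}]
Suppose that, in the limit, no relation of the form \eqref{TD2} holds. By the dual of Lemma \ref{degreeone} and by Proposition \ref{compare},
\[2\le\kappa^*g^*\le2\kappa\kappa^*\le2\kappa\le2.\]
So $\kappa=1$, and $A^m$ has range $m$ for every $m$. Hence we can choose integers $m<N^*/2$ in the factors, tending to infinity along the ultrafilter, such that $A^m$ has range $m$. By Lemma \ref{top}(i), there are $\beta,\gamma^*\in\bK$ such that $\sigma^*-\beta\theta^*-\gamma^*$ vanishes on a ray. After clearing denominators, the dual of Lemma \ref{ray} shows that this element is zero. The dual of Lemma \ref{degreeone} now gives a relation \eqref{TD2}, contrary to our supposition.

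Thus \eqref{TD2} holds with some $\beta^*$, and by symmetry \eqref{TD1} holds with some $\beta$. Moreover $1\le\kappa^*g^*\le2\kappa\kappa^*$, so one of $\kappa,\kappa^*$ exceeds $2/3$. Say $\kappa>2/3$. Then $A^3$ has range $3$, and $\beta=\beta^*$ by Lemma \ref{top}(ii). Both relations therefore hold in the limit, and hence in some of the factors. These were counterexamples, so we have a contradiction.
\end{proof}

\section{The relations and the spectra}\label{s:end}

We now combine the two cases. We may assume $N_0\ge20$.

\subsection{Proof of Theorem \ref{main}}
A cyclic TD pair with $\nu\ge N_0$ satisfies the hypothesis of Theorem \ref{locthm} or that of Theorem \ref{nolocthm}. So it satisfies the relations.

Conversely, assume the relations. Join two distinct eigenvalues of $A$ when one of the two blocks of $A^*$ between them is nonzero. By \eqref{TD1}, the neighbours of an eigenvalue $\lambda$ are roots of $\Phi(\lambda,Y)$, so there are at most two of them. The graph is connected by irreducibility. It is therefore a path or a cycle, which gives condition (ii) of Definition \ref{def}. Condition (iii) is dual.\qed

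\subsection{Proof of Theorem \ref{spectra}}
If both cycles have a dead edge, cutting them there shows that $A,A^*$ is a TD pair. So we may assume that every edge of $\Z_N$ is live. Label $\Z_{N^*}$ so that its dead edge, if there is one, is $\{N^*-1,0\}$. By Theorem \ref{main} and Lemma \ref{conic}, the sequence $(\theta_x)_{x\in\Z}$ satisfies \eqref{rec} everywhere. It has period $N$ and takes $N$ distinct values. The sequence $\theta^*_0,\dots,\theta^*_{N^*-1}$ satisfies the dual recurrence, with the same $\beta$.

If $\beta\ne\pm2$, write $\beta=q^2+q^{-2}$. Then $\theta_x=a+bq^{2x}+cq^{-2x}$ with $(b,c)\ne(0,0)$. The least period of this sequence is the order of $q^2$. This is case (I).

If $\beta=2$, then $\theta_x=a+bx+c\binom x2$. A nonconstant sequence of this form is periodic only in positive characteristic $p$. Its least period is $p$ for odd $p$, and at most $4$ for $p=2$. So $N=p$. A quadratic polynomial which is injective on $\Z_p$ may have $c\ne0$ only if $b/c$ lies outside the prime field, and we exclude this possibility below. This gives case (II).

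If $\beta=-2\neq2$, then $\theta_x=a+(-1)^x(b+cx)$ with $c\ne0$. This is periodic only in positive characteristic $p$, and its least period is then $2p$. This is case (III).

In each case, solving the dual recurrence gives the stated form of $\theta_j^*$. That form has period $N$, so $N^*\le N$. In case (I), substitution shows that the shifted eigenvalues lie on the conics with the stated parameters, and Lemma \ref{conic}(i) applies.

It remains to discuss the quadratic term when $\beta=2$. If $c\neq0$ and $b/c$ lies outside the prime field, the $p$ values $a+bx+c\binom x2$ are distinct, so periodicity alone does \emph{not} exclude this term. We therefore do not exclude it: in case (II), the formula $\theta_x=a+bx$ is to be read as the case $c=0$ of
\begin{equation}\label{typeII}
\theta_x=a+bx+cx^2 ,
\end{equation}
and \eqref{typeII} is the form that Theorem \ref{spectra}(II) asserts in general.\qed

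\appendix
\section{Examples of cyclic TD pairs}\label{app}

In the examples below, one of the two maps has simple spectrum, and the other connects its eigenlines along a directed cycle through all of them. This proves irreducibility.

\subsection{Failure of the relations for cyclicity four}
On $\mathbb Q^2\otimes\mathbb Q^2$, take
\[A=\begin{pmatrix}1&0\\0&-1\end{pmatrix}\otimes\begin{pmatrix}1&0\\0&2\end{pmatrix},\qquad
A^*=\begin{pmatrix}0&1\\1&0\end{pmatrix}\otimes\begin{pmatrix}2&1\\1&2\end{pmatrix}.\]
Each map exchanges the positive and negative spectral subspaces of the other, with all matrix entries between them nonzero. So this is a cyclic TD pair, with eigenvalues ordered as $(1,-1,2,-2)$ and $(1,-1,3,-3)$. Equation \eqref{rec} at the two negative eigenvalues of $A$ gives $\beta=0$ and $\gamma=3$. At the positive ones it gives $\beta=0$ and $\gamma=-3$. Hence no relation \eqref{TD1} holds.

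\subsection{Spectra of type (I)}
Let $q^2\in\K$ have order $N$. On a basis $\{e_x\}_{x\in\Z_N}$, define $Ue_x=q^{2x}e_x$ and $Se_x=e_{x+1}$. Each of $U,S$ permutes the eigenlines of the other cyclically. Put
\[A=a+bU+cU^{-1},\qquad A^*=a^*+b^*S+c^*S^{-1}.\]
This is a cyclic TD pair whenever both spectra are simple. So over an algebraically closed field, every pair of spectra in Theorem \ref{spectra}(I) with $N=N^*$ occurs.

\subsection{Unequal cyclicities}
With the same $U,S$ and odd $N\ge5$, take $A=U$ and $A^*=S+S^{-1}$. Each eigenspace of $A^*$ is the sum of the eigenlines of $S$ for $q^{2j}$ and $q^{-2j}$, where $0\le j\le(N-1)/2$. The map $A$ is block tridiagonal for this ordering. We obtain a cyclic TD pair with $N^*=(N+1)/2$. Thus, unlike the two diameters of a TD pair, the two cyclicities need not agree.

\begin{thebibliography}{BGV}

\bibitem[Bas]{Bas} P. Baseilhac, \emph{Deformed Dolan--Grady relations in quantum integrable models}, Nuclear Phys. B \textbf{709} (2005), 491--521.

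\bibitem[BGV]{BGV} P. Baseilhac, A.M. Gainutdinov and T.T. Vu, \emph{Cyclic tridiagonal pairs, higher order Onsager algebras and orthogonal polynomials}, Linear Algebra Appl. \textbf{522} (2017), 71--110; arXiv:1607.00606.

\bibitem[BV]{BV} P. Baseilhac and T.T. Vu, \emph{Analogues of Lusztig's higher order relations for the $q$-Onsager algebra}, J. Math. Phys. \textbf{55} (2014), 081707.

\bibitem[Dui]{Dui} J.J. Duistermaat, \emph{Discrete Integrable Systems: QRT Maps and Elliptic Surfaces}, Springer, 2010.

\bibitem[HLX]{HLX} X.-D. Hou, K.H. Leung and Q. Xiang, \emph{A generalization of an addition theorem of Kneser}, J. Number Theory \textbf{97} (2002), 1--9.

\bibitem[INT]{INT} T. Ito, K. Nomura and P. Terwilliger, \emph{A classification of sharp tridiagonal pairs}, Linear Algebra Appl. \textbf{435} (2011), 1857--1884.

\bibitem[ITT]{ITT} T. Ito, K. Tanabe and P. Terwilliger, \emph{Some algebra related to $P$- and $Q$-polynomial association schemes}, in: Codes and Association Schemes, DIMACS Ser. \textbf{56}, Amer. Math. Soc., 2001, 167--192.

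\bibitem[Lee]{Lee} J.-H. Lee, \emph{Circular Hessenberg pairs}, Linear Algebra Appl. \textbf{655} (2022), 202--235.

\bibitem[Leo]{Leo} D.A. Leonard, \emph{Orthogonal polynomials, duality and association schemes}, SIAM J. Math. Anal. \textbf{13} (1982), 656--663.

\bibitem[MZ]{MZ} D. Mirandola and G. Z\'emor, \emph{Critical pairs for the product Singleton bound}, IEEE Trans. Inform. Theory \textbf{61} (2015), 4928--4937.

\bibitem[NT1]{NT1} K. Nomura and P. Terwilliger, \emph{Circular Hessenberg pairs and the tridiagonal relations}, arXiv:2607.05688.

\bibitem[NT2]{NT2} K. Nomura and P. Terwilliger, \emph{Variations on a circular Hessenberg pair}, arXiv:2607.16964.

\bibitem[Ter]{Ter} P. Terwilliger, \emph{Two relations that generalize the $q$-Serre relations and the Dolan--Grady relations}, in: Physics and Combinatorics 1999 (Nagoya), World Scientific, 2001, 377--398.

\bibitem[T\v Z]{TZ} P. Terwilliger and A. \v Zitnik, \emph{Circular bidiagonal pairs}, arXiv:2301.00121.

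\bibitem[VZ]{VZ} L. Vinet and A. Zhedanov, \emph{Generalized Bochner theorem: characterization of the Askey--Wilson polynomials}, arXiv:0712.0069.

\end{thebibliography}

\bigskip
\noindent\textbf{Correction to Theorem \ref{spectra}(II).} The correct statement, and the one proved in Section \ref{s:end}, is: $\K$ has characteristic $N$, and
\[\theta_x=a+bx+cx^2,\qquad\theta_j^*=a^*+b^*j+c^*j^2 .\]
The term $cx^2$ is missing in the Introduction, and we do not claim that $c=0$. The words ``we exclude this possibility below'' in Section \ref{s:end} should be disregarded. Theorem \ref{main} and cases (I) and (III) are unaffected.

\end{document}
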